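\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\title[Coded sets and interstructure lattices]{Elementary end extensions with prescribed coded sets and interstructure lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\pa{{\sf PA}}
\def\wkl{{\sf WKL}_0}
\def\aca{{\sf ACA}_0}
\def\wklsd{\wkl^*}
\def\eend{\succ_{\sf end}}
\def\res{{\upharpoonright}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\XX}{{\mathfrak X}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cod}{Cod}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Lt}{Lt}
\DeclareMathOperator{\Th}{Th}

\begin{document}

\begin{abstract}
Schmerl characterized the families $\XX$ of sets coded in minimal elementary end extensions of a model $\MM\models\pa$. We show that each such $\XX$ is also the family coded in an elementary end extension having any prescribed nontrivial interstructure lattice of either of two kinds: a distributive $\aleph_1$-algebraic lattice, or an algebraic lattice with countably many compact elements whose zero is meet-irreducible. We reduce Schmerl's condition to three explicit cases, prove a version for families of size $\aleph_1$ over countable models, and show that the theorem does not extend to all lattices of conservative extensions.
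\end{abstract}

\maketitle

MacDowell \& Specker \cite{ms} constructed elementary end extensions of arbitrary models of Peano Arithmetic (\pa), and Gaifman \cite{g} made them minimal. An extension $\NN\eend\MM$ has two much studied invariants. One is the family $\cod(\NN/\MM)$ of traces on $M$ of the $\NN$-definable sets. The other is the lattice $\Lt(\NN/\MM)$ of intermediate elementary submodels. This paper is about prescribing both at once.

For the first invariant we have the following theorem.

\bigskip

{\sc Theorem 1}: (Schmerl \cite[Theorem~4]{code}, \cite[Theorem~3]{min}) {\em Let $\MM\models\pa$ and $\XX\subseteq{\mathcal P}(M)$. Some countably generated $\NN\eend\MM$ has $\cod(\NN/\MM)=\XX$ iff $\XX$ is countably generated, $\Def(\MM)\subseteq\XX$ and $(\MM,\XX)\models\wklsd$. Some minimal one does iff, in addition,
\begin{itemize}
\item[$(*)$] in $(\MM,\XX)$, each $\Pi^0_1$ set is a countable union of $\Sigma^0_1$ sets.
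\end{itemize}}

\bigskip

An algebraic lattice is {\it $\aleph_1$-algebraic} if each compact element has only countably many compact elements below it. When $\MM$ is countable, $\Lt(\NN/\MM)$ is always $\aleph_1$-algebraic. For distributive lattices there is no other restriction.

\bigskip

{\sc Theorem 2}: (Mills \cite{mills}) {\em If $L$ is a distributive $\aleph_1$-algebraic lattice with more than one element, then every $\MM\models\pa$ has an extension $\NN\eend\MM$ with $\Lt(\NN/\MM)\cong L$.}

\bigskip

Abdul-Quader observed that the two-element lattice in Theorem~1 can be replaced by any nontrivial {\it finite} distributive lattice; see \cite[Proposition~21]{ak} and \cite[\S8]{k63}. Our main theorem covers all the lattices of Theorem~2, including the atomless and the uncountable ones, together with a large class of nondistributive lattices. It also explains condition $(*)$, whose meaning Kossak \cite[\S8]{k63} described as unclear.

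\bigskip

{\sc Theorem 3}: {\em Let $\MM\models\pa$, and let $\XX\subseteq{\mathcal P}(M)$ be countably generated. Let $L$ be a lattice with more than one element such that either
\begin{itemize}
\item[(I)] $L$ is distributive and $\aleph_1$-algebraic, or
\item[(II)] $L$ is algebraic with countably many compact elements, and the meet of any two nonzero elements is nonzero.
\end{itemize}
Then the following are equivalent$:$
\begin{itemize}
\item[$(a)$] $\Def(\MM)\subseteq\XX$, $(\MM,\XX)\models\wklsd$, and one of these holds$:$
\begin{itemize}
\item[(i)] $(\MM,\XX)\models\aca$;
\item[(ii)] $(\MM,\XX)\models\wkl$ and $\cf(\MM)=\aleph_0$;
\item[(iii)] there is a proper cut $I$, $\Sigma^0_1$-definable in $(\MM,\XX)$, such that $M\setminus I$ has a countable coinitial subset.
\end{itemize}
\item[$(b)$] $\cod(\NN/\MM)=\XX$ for some minimal $\NN\eend\MM$.
\item[$(c)$] $\cod(\NN/\MM)=\XX$ and $\Lt(\NN/\MM)\cong L$ for some $\NN\eend\MM$.
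\end{itemize}}

\bigskip

There is no restriction on the cardinality of $\MM$. Every algebraic lattice with countably many compact elements satisfies (II) once a new zero is adjoined.

An end extension is {\it almost minimal} if every intermediate model other than $\MM$ is cofinal in it. The extensions that we build in case (II) are almost minimal, and this leads to a classification of both invariants together.

\bigskip

{\sc Corollary 4}: {\em Let $\MM\models\pa$ and $\XX\subseteq{\mathcal P}(M)$, and let $L$ be an algebraic lattice with more than one element and countably many compact elements. There is an almost minimal $\NN\eend\MM$ with $\cod(\NN/\MM)=\XX$ and $\Lt(\NN/\MM)\cong L$ iff $L$ satisfies {\rm (II)} and $\XX$ is countably generated and satisfies $(a)$ of Theorem~3.}

\bigskip

The earlier results closest to case (II) concern finite lattices and do not prescribe coded sets. They are Schmerl's transfer theorems for almost minimal extensions (see \cite[\S7]{k63}) and Abdul-Quader's recent theorem \cite{aq} that every finite lattice is the lattice of a cofinal extension of any countable nonstandard model.

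A family that is not countably generated cannot be coded in a minimal extension. Schmerl \cite{cof} treated $\aleph_1$-generated families without regard to the lattice. Over a countable model, they can be coded with the simplest lattice that is large enough.

\bigskip

{\sc Theorem 5}: {\em For countable $\MM\models\pa$ and $\XX\subseteq{\mathcal P}(M)$, the following are equivalent$:$
\begin{itemize}
\item[$(a)$] $|\XX|\leq\aleph_1$, $\Def(\MM)\subseteq\XX$ and $(\MM,\XX)\models\wklsd$.
\item[$(b)$] $\cod(\NN/\MM)=\XX$ for some $\NN\eend\MM$ with $\Lt(\NN/\MM)$ a chain.
\item[$(c)$] $\cod(\NN/\MM)=\XX$ for some almost minimal $\NN\eend\MM$ with $\Lt(\NN/\MM)\cong\omega_1+1$.
\end{itemize}}

\bigskip

If $\MM$ is a prime model, the model in $(c)$ is a J\'onsson model of cardinality $\aleph_1$ that is not $\omega_1$-like.

Some hypothesis on $L$ is needed in Theorem~3. Taking $\XX=\Def(\MM)$ shows that $L$ must be the lattice of a conservative extension, which excludes the pentagon \cite[\S4.6]{ksbook}. One would most like this necessary hypothesis to be sufficient. It is not.

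\bigskip

{\sc Theorem 6}: {\em Every countable $\MM\models\pa$ has a countable conservative extension $\NN$ such that, whenever $\NN'\eend\MM'\models\pa$ and $\Lt(\NN'/\MM')\cong\Lt(\NN/\MM)$, we have $(\MM',\cod(\NN'/\MM'))\models\aca$.}

\bigskip

Thus, for standard $\MM$ and this lattice, $(a)\Longrightarrow(c)$ of Theorem~3 fails for any countable Scott set that contains the arithmetical sets and is not closed under jump. The lattice is infinite. Whether Theorem~3 holds for every {\it finite} lattice of a conservative extension of $\MM$ is left open.

The paper has seven sections. Notation is fixed in \S1. In \S2 we prove $(a)\Longleftrightarrow(b)$ and $(c)\Longrightarrow(a)$ of Theorem~3. The limit construction of \S3 is used to prove $(b)\Longrightarrow(c)$, in \S4 for case (I) and in \S5 for case (II). Theorems~5 and~6 are proved in \S6 and \S7.

\bigskip

{\bf \S1.\@ Definitions.} Our general reference is \cite{ksbook}. All extensions are elementary, and ``term'' means parameter-free Skolem term. Tuples are identified with their codes, and definable functions keep their names in extensions. $\Def(\MM)$ is the family of parametrically definable subsets of $M$, and $\NN$ is {\it conservative} over $\MM$ if $\cod(\NN/\MM)=\Def(\MM)$.

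The model generated by $M$ and $b$ is $\MM(b)$. We write $b\approx c$ if $\MM(b)=\MM(c)$. For indexed families, $b_w\approx c_w$ holds {\it uniformly} if there is a single term $s$ such that for each $w$ there are $u,v\in M$ with $b_w=s(u,c_w)$ and $c_w=s(v,b_w)$. Finitely many terms or formulas can always be merged into one by using a parameter to select among them.

The theory $\wklsd$ consists of $\Delta^0_1$-comprehension, $\Sigma^0_0$-induction and Weak K\"onig's Lemma \cite{ss}. Adding $\Sigma^0_1$-induction gives $\wkl$, and adding $\Sigma^0_1$-comprehension gives $\aca$. A family $\XX$ is {\it countably generated} if all its members are $\Delta^0_1$-definable from one countable subfamily, with number parameters allowed. If $\NN\eend\MM$, then $(\MM,\cod(\NN/\MM))\models\wklsd$ by \cite[Theorem~4.8]{ss}, and a further end extension of $\NN$ codes no new subsets of $M$.

The compact elements of an algebraic lattice $L$ form a join-semilattice $S$ with zero, which determines $L$. If $L$ is distributive, then $S$ is {\it distributive}: whenever $r\leq s_1\vee s_2$, there are $r_i\leq s_i$ with $r=r_1\vee r_2$. The compact elements of $\Lt(\NN/\MM)$ are the models $\MM(b)$. A family $(b_r)_{r\in S}$ {\it realizes} $S$ in $\NN$ if $r\mapsto\MM(b_r)$ is an order isomorphism onto them. In that case $\Lt(\NN/\MM)\cong L$.

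Fix a minimal type $p$ of $\Th(\MM)$. We use two standard facts (\cite{g}, \cite[Chapter~3]{ksbook}).
\begin{itemize}
\item[(G1)] For each formula $\theta(w,x_1,\ldots,x_m)$ there are an unbounded set $H$ defined by a formula in $p$, a term $F$ and a formula $\theta^*$ such that, in every model of $\Th(\MM)$, we have $\theta(w,\bar x)\leftrightarrow\theta^*(w)$ whenever $F(w)<x_1<\cdots<x_m$ and all $x_i\in H$.
\item[(G2)] If $\GG\equiv\MM$ and $y>G$ realizes $p$, then $\GG(y)$ is a conservative end extension of $\GG$, and $y$ is definable without parameters from each of its new elements.
\end{itemize}
The subtuple of $\bar y$ with indices in $I$ is $\bar y\res I$.

\bigskip

{\sc Lemma 1.1}: {\em For each term $t(w,x_1,\ldots,x_m)$ there is a term $g$ with the following property. If $\GG\succcurlyeq\MM$ and $G<y_1<\cdots<y_m$ realize $p$, then
$$t(w,\bar y)\approx(g(w),\bar y\res I_w)$$
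uniformly for $w\in G$, for suitable sets $I_w$. Also, no $y_i$ is definable from $G$ and the other $y_l$.}

\bigskip

{\it Proof}. Let $m=1$ and $b=t(w,y)\notin G$. By (G2), $b$ is interdefinable without parameters with $(w',y)$, where $w'\in G$ is least such that $t(w',y)=b$. Apply this $m$ times, over the Skolem closure of $w$. It follows that $t(w,\bar y)$ is interdefinable without parameters with some $(g(w),\bar y\res I)$, where the terms involved may depend on $w$. By (G1), the assertion that particular terms work is equivalent to a formula about $w$. Every element of every model of $\Th(\MM)$ satisfies one of these formulas, so finitely many suffice by compactness. The last assertion follows from (G1), since two increasing tuples from $H$ can differ in the $i$-th place only. \qed

\bigskip

{\bf \S2.\@ The Proof, I.} In this section $\NN\eend\MM$ is arbitrary and $\XX=\cod(\NN/\MM)$. The classes $\Sigma^0_1$ and $\Pi^0_1$ refer to $(\MM,\XX)$.

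\bigskip

{\sc Lemma 2.1}: {\em The $\Pi^0_1$ sets are the sets $\{w\in M:f(w)>M\}$ with $f$ an $\NN$-definable function. If $D$ is $\Sigma^0_1$ and $f(w)>M$ for all $w\in D$, then $f[D]$ has a lower bound in $N\setminus M$.}

\bigskip

{\it Proof}. Such sets are clearly $\Pi^0_1$. Conversely, a $\Pi^0_1$ set has the form $\{w\in M:\forall v\in M\ \langle w,v\rangle\in A\}$ with $A\in\Def(\NN)$. Fix $b>M$, and let $f(w)$ be the least $v$ such that $v=b$ or $\langle w,v\rangle\notin A$.

For the second assertion, write $D=\{w\in M:g(w)\in M\}$ with $g$ definable in $\NN$. Every $m\in M$ satisfies $\forall w<m\,[g(w)<m\rightarrow f(w)>m]$. By overspill, so does some $m>M$. \qed

\bigskip

{\sc Lemma 2.2}: {\em The following are equivalent$:$ $(1)$ condition $(*)$; $(2)$ either $(\MM,\XX)\models\aca$ or $N\setminus M$ has a countable coinitial subset; $(3)$ one of {\rm (i)--(iii)} of Theorem~3 holds.}

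\bigskip

{\it Proof}. All three hold under $\aca$. So assume that some $\Pi^0_1$ set $D=\{w\in M:f(w)>M\}$ is not in $\XX$. Then $f[D]$ is coinitial in $N\setminus M$, since a lower bound would put $D$ in $\XX$.

If $D$ is a countable union of $\Sigma^0_1$ sets, the lower bounds given by Lemma~2.1 are coinitial in $N\setminus M$. Conversely, if $\{b_n:n<\omega\}$ is coinitial, then any $\Pi^0_1$ set $\{w\in M:g(w)>M\}$ is the union of the coded sets $\{w\in M:g(w)>b_n\}$. Thus $(1)\Longleftrightarrow(2)$.

Suppose that $\Sigma^0_1$-induction holds, so that (iii) fails. Each $D\cap[0,m]$ is $\MM$-finite, so its image under $f$ is not coinitial. Hence a subset of $D$ has coinitial image only if it is cofinal in $M$. On the other hand, as $m$ ranges over a cofinal subset of $M$, the minima of the nonempty sets $f[D\cap[0,m]]$ are coinitial. So (2) is equivalent to (ii).

Suppose that $\Sigma^0_1$-induction fails. Then there are proper $\Sigma^0_1$ cuts. Let $I=\{w\in M:g(w)\in M\}$ be any one. Replacing $g(w)$ by $w+\max_{v\leq w}g(v)$, we make $g$ strictly increasing. For $b>M$, the coded set $\{w\in M:g(w)<b\}$ includes $I$, and it differs from $I$ because $I\notin\XX$. Thus $g$ maps $M\setminus I$ onto a coinitial subset of $N\setminus M$. So (2) is equivalent to (iii). \qed

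\bigskip

The first part of the next lemma is due to Blass \cite{blass}, and the second has the same proof.

\bigskip

{\sc Lemma 2.3}: {\em Let $M<b\leq b'$ in $\NN$.
\begin{itemize}
\item[$(1)$] If $b'$ is bounded by an element of $\MM(b)$, then $\MM(b)\cap\MM(b')$ is cofinal in $\MM(b,b')$.
\item[$(2)$] If $\NN=\MM(a)$ is minimal, then some $\MM$-definable function has the constant value $a$ on $[b,b']$, in $\NN$ and so in every extension of $\NN$.
\end{itemize}}

\bigskip

{\it Proof}. In either case $b'\leq F(b)$ for an increasing $\MM$-definable $F$ with $F(x)>x$. Define $k(x)$ by $F^{k(x)}(0)\leq x<F^{k(x)+1}(0)$. On $[b,b']$ the value of $k$ is $k(b)$ or $k(b)+1$. Using the parity of $k(b)$, we get an $\MM$-definable function that is constantly $k(b)$ there. Finally, $\MM(k(b))$ is cofinal in $\MM(b,b')$, and in (2) it contains $a$. \qed

\bigskip

The following is a variant of \cite[Theorem~2.1]{min}.

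\bigskip

{\sc Lemma 2.4}: {\em If $\Lt(\NN/\MM)$ is $\aleph_1$-algebraic, then $(*)$ holds.}

\bigskip

{\it Proof}. A given $\Pi^0_1$ set involves only finitely many parameters from $N$. So we may assume that $\NN$ is finitely generated over $\MM$, and then there are only countably many models $\MM(b)\neq\MM$. Pick a generator $b$ of each. For each term $t$, let $b_t$ be the least $x$ such that $\max_{w,y\leq x}t(w,y)\geq b$. Then $b_t>M$. Any $c\in N\setminus M$ satisfies $b=t(w,c)$ for some chosen $b$, some $t$ and some $w\in M$, and then $b_t\leq c$. Now apply Lemma~2.2. \qed

\bigskip

Theorem~1 and Lemma~2.2 give $(a)\Longleftrightarrow(b)$ of Theorem~3. Lemmas~2.2 and~2.4 give $(c)\Longrightarrow(a)$.

\bigskip

{\bf \S3.\@ Limits.} When $L$ has no atoms, the required model contains no minimal extension of $\MM$. We will obtain it as a limit of models that do.

Let $\GG\succcurlyeq\MM$. We will have $\GG=\MM$ everywhere except in Lemma~4.3. For a finite set $\Delta$ of formulas $\theta(w,\bar x)$ over $G$, write $\bar c\equiv_\Delta\bar d$ if $\theta(w,\bar c)\leftrightarrow\theta(w,\bar d)$ for all $\theta\in\Delta$ and $w\in G$. The two tuples may lie in different extensions of $\GG$.

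Suppose that for each $n<\omega$ we have a tuple $\bar c_n$ generating an end extension of $\GG$, a $\GG$-definable map $\pi_n$, and a finite set $\Delta_n$. Put $\pi_{nm}=\pi_n\circ\cdots\circ\pi_{m-1}$, and assume:
\begin{itemize}
\item[(L1)] $\pi_n(\bar c_{n+1})\equiv_{\Delta_n}\bar c_n$.
\item[(L2)] If $\theta(w,\bar x)\in\Delta_n$, then $\theta(w,\pi_n(\bar x))\in\Delta_{n+1}$.
\item[(L3)] For each $n$ and each parameter-free $\theta$, there is $m\geq n$ such that $\theta(w,\pi_{nm}(\bar x))\in\Delta_m$.
\end{itemize}
By (L1) and (L2), $\pi_{nm}(\bar c_m)\equiv_{\Delta_n}\bar c_n$. With (L3), the truth value of $\theta(w,\pi_{nm}(\bar c_m))$ is therefore constant from some $m$ on, and this $m$ does not depend on $w\in G$. The eventual values describe a model $\NN=\GG(\bar d_0,\bar d_1,\ldots)$, the {\it limit}, in which
$$\bar d_n=\pi_n(\bar d_{n+1})\quad\mbox{and}\quad\bar d_n\equiv_{\Delta_n}\bar c_n.$$
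Each set in $\cod(\NN/\GG)$ is coded in some $\GG(\bar c_m)$. Applying (L3) to the formulas $t(u,\bar x)<v$ and $t(u,\bar x)=v$ shows that $G$ is an initial segment of $N$.

To {\it freeze} some facts about $\bar c_n$ is to put into $\Delta_n$ finitely many formulas of which they are instances. The facts then hold also of $\bar d_n$ and of each $\pi_{nm}(\bar c_m)$. In particular, uniform interdefinability can be frozen.

From here through \S5, let $\KK=\MM(a)$ be a minimal end extension of $\MM$, and let $\XX=\cod(\KK/\MM)$. A {\it $\Delta$-spread} is an $\MM$-definable injection $\sigma:M^2\to M$ such that $\sigma(a,v)\equiv_\Delta a$ for every $v$ in $\KK$, and hence for every $v$ in any extension of $\KK$.

\bigskip

{\sc Lemma 3.1}: {\em For each finite $\Delta$ and each $\MM$-definable $g(w,x)$, there are a $\Delta$-spread $\sigma$ and an $\MM$-definable $h$ such that, for each $w\in M$, one of the following holds in $\KK$$:$
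$$\forall v\ g(w,\sigma(a,v))=g(w,\sigma(a,0)),\qquad \forall v\ h\big(w,g(w,\sigma(a,v))\big)=\sigma(a,v).$$}

{\it Proof}. We may assume $\Delta=\{\theta\}$. Let
$$A(u,\ell)=\{x:\forall w<\ell\,[\theta(w,x)\leftrightarrow\theta(w,u)]\},$$
and let $A(u)=A(u,\ell)$ for the largest $\ell\leq u$ that makes this set unbounded. If $\ell\in M$, then $A(a,\ell)$ is definable over $M$ and contains $a$, so it is unbounded. Hence $x\equiv_\Delta a$ for all $x\in A(a)$.

Let $e_u$ enumerate $A(u)$. Apply (G1) to $g(w,e_u(x_1))=g(w,e_u(x_2))$. This gives a definable family of unbounded sets $A'(u)\subseteq A(u)$ such that each $g(w,\cdot)$ with $w\leq u$ is constant or one-to-one on $A'(u)$.

Define $\sigma(u,v)$ in $\MM$ by recursion on $\langle u,v\rangle$. It is the least $x\in A'(u)$ such that, for every earlier value $x'$ of $\sigma$, we have $x\neq x'$, and also $g(w,x)\neq g(w,x')$ for each $w\leq u$ for which $g(w,\cdot)$ is one-to-one on $A'(u)$. For fixed $w$, consider the set of all $\sigma(u,v)$ such that $u\geq w$ and $g(w,\cdot)$ is one-to-one on $A'(u)$. The function $g(w,\cdot)$ is one-to-one on this set. Let $h(w,\cdot)$ be its inverse. \qed

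\bigskip

A tuple $\bar c$ is {\it tame} if its first entry is $a$, it generates an end extension of $\MM$ with $\cod(\MM(\bar c)/\MM)=\XX$, and for each term $t$ there is an $\MM$-definable $g$ such that
$$t(w,\bar c)\approx(g(w,a),\bar c\res I_w)$$
uniformly for $w\in M$, for suitable sets $I_w$.

Let $\varphi$ assign to each index of $\bar c$ a set of indices of $\bar c\,'$. We say that $\bar c\,'$ {\it simulates} $\bar c$ {\it along} $\varphi$ if for each finite $\Delta$ there is a finite $\Delta'$ such that, for every $\Delta'$-spread $\sigma$, there is an $\MM$-definable $\pi$ with these properties:
\begin{itemize}
\item $\pi(\bar c\,')\equiv_\Delta\bar c$;
\item the $i$-th entry of $\pi(\bar c\,')$ is $\approx\bar c\,'\res\varphi(i)$;
\item the first entry of $\pi(\bar c\,')$ has the form $\sigma(a,v)$.
\end{itemize}
We put $\varphi(I)=\bigcup_{i\in I}\varphi(i)$ and $\varphi_{nm}=\varphi_{m-1}\circ\cdots\circ\varphi_n$.

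\bigskip

{\sc Lemma 3.2}: {\em Suppose that each $\bar c_n$ is tame, that $\bar c_{n+1}$ simulates $\bar c_n$ along $\varphi_n$, and that each $\Gamma_n$ is a finite set of formulas. Then there is $\NN=\MM(\bar d_0,\bar d_1,\ldots)\eend\MM$ with $\cod(\NN/\MM)=\XX$ such that$:$
\begin{itemize}
\item[$(1)$] $\bar d_n\equiv_{\Gamma_n}\bar c_n$ and $\bar d_n\res I\approx\bar d_{n+1}\res\varphi_n(I)$;
\item[$(2)$] $\bar d_n\res I\in\MM(\bar d_n\res I')$ iff $\bar c_m\res\varphi_{nm}(I)\in\MM(\bar c_m\res\varphi_{nm}(I'))$ for some $m\geq n$;
\item[$(3)$] every element of $N$ is $\approx\bar d_n\res I$ for some $n$ and $I$.
\end{itemize}}

\bigskip

{\it Proof}. At stage $n$ we choose $\Delta_n$, then a spread for the corresponding $\Delta'$, and then $\pi_n$ by simulation. This gives (L1). There will be countably many tasks, of which finitely many are done at each stage. The model $\NN$ will be the limit.

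Put into $\Delta_n$ the set $\Gamma_n$, the formulas needed for (L2) and (L3), and the first $n$ parameter-free formulas $\theta(w,x_1)$ about the first entry. Thus $\cod(\NN/\MM)=\XX$ and $\NN\neq\MM$. Also freeze the finitely many true relations of the forms
$$\bar c_n\res I\in\MM(\bar c_n\res I')\quad\mbox{and}\quad\pi_{n-1}(\bar c_n)\res I\approx\bar c_n\res\varphi_{n-1}(I).$$
This gives (1) and the ``if'' half of (2). It also gives $\pi_{nm}(\bar c_m)\res I\approx\bar c_m\res\varphi_{nm}(I)$. The other half of (2) follows, because an equation over $M$ that is true of $\bar d_n$ is true of $\pi_{nm}(\bar c_m)$ for large $m$.

We turn to (3). For each $n$ and each term $t$, at some stage $k\geq n$ apply tameness to $t(w,\pi_{nk}(\bar c_k))$, obtaining $g$, and freeze the result. For $m\geq k$, let $t_m(w,\bar x)$ be the value of $g(w,\cdot)$ at the first entry of $\pi_{km}(\bar x)$. Then
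$$t(w,\bar d_n)\approx(t_m(w,\bar d_m),\bar d_k\res I_w).$$
Call $w\in M$ {\it settled} once a fact of the form $t_m(w,\bar c_m)\approx\bar c_m\res I$ has been frozen. By (1), it is enough to settle every $w$.

Let $D=\{w\in M:g(w,a)>M\}$. At stage $k$, put the formula $g(w,x_1)=v$ into $\Delta_k$. This settles each $w\notin D$, with $I=\varnothing$. It also guarantees that
\begin{equation}\tag{3.2.1}
t_m(w,\bar c_m)>M\quad\mbox{for all $w\in D$ and $m\geq k$.}
\end{equation}
From stage $k$ on we maintain $\MM$-definable functions $g_m$, with $g_k=g$, such that
\begin{equation}\tag{3.2.2}
t_m(w,\bar c_m)=g_m(w,a)\quad\mbox{for all unsettled $w$.}
\end{equation}
At stage $m$, freeze (3.2.2), and choose the spread $\sigma$ by Lemma~3.1 applied to $g_m$. Only finitely many pairs $(n,t)$ have been started, so their functions $g_m$ can be merged for this purpose. Let $\sigma(a,v)$ be the first entry of $\pi_m(\bar c_{m+1})$, and put $g_{m+1}(w,x)=g_m(w,\sigma(x,0))$. For unsettled $w$ we have
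$$t_{m+1}(w,\bar c_{m+1})=g_m(w,\sigma(a,v)).$$
In the first case of Lemma~3.1, this equals $g_{m+1}(w,a)$. In the second case it is uniformly $\approx\sigma(a,v)$, and so uniformly interdefinable with a fixed subtuple of $\bar c_{m+1}$. We settle all $w$ of the second kind at the start of stage $m+1$. This preserves (3.2.2).

By Theorem~1, the $\Pi^0_1$ set $D$ is a union of $\Sigma^0_1$ sets $D_i$ ($i<\omega$). As in \cite{min}, we handle these one at a time. At the stage $m\geq k$ assigned to $D_i$, let
$$D'=\{w\in D_i:t_m(w,\bar c_m)=g_m(w,a)\}.$$
This set is $\Sigma^0_1$ in $(\MM,\XX)$, and it contains all unsettled members of $D_i$. By (3.2.1) and Lemma~2.1, applied in $\KK$, the values $g_m(w,a)$ for $w\in D'$ have a lower bound in $K\setminus M$. They have the upper bound $\max_{w\leq a}g_m(w,a)$. By Lemma~2.3(2), they are uniformly $\approx a$. Freezing this settles all of $D_i$. \qed

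\bigskip

{\bf \S4.\@ The Proof, II.} Let $L$ satisfy (I), and let $S$ be its semilattice of compact elements. We use the fact \cite{pud} that every finite subset of a distributive semilattice with zero lies in a finite distributive subsemilattice containing zero.

Let $J$ be an ideal of $S$, let $s\in S\setminus J$, and let $J'$ be the ideal generated by $J$ and $s$. A {\it refinement system} consists of elements $q^n_i\leq s$ and $j^n_i\in J$ and nonempty sets $\varphi_n(i)\subseteq\{1,\ldots,m_{n+1}\}$, for $n<\omega$ and $1\leq i\leq m_n$, such that
$$q^n_i=j^n_i\vee\bigvee\{q^{n+1}_l:l\in\varphi_n(i)\}.$$
A {\it pair of level $n$} is some $(j,I)$ with $j\in J$ and $I\subseteq\{1,\ldots,m_n\}$. Its {\it value} is $j\vee\bigvee_{i\in I}q^n_i$. Its {\it successor} is the pair $(j\vee\bigvee_{i\in I}j^n_i,\ \varphi_n(I))$ of level $n+1$, which has the same value. Iterated successors are {\it descendants}.

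\bigskip

{\sc Lemma 4.1}: {\em There is a refinement system such that$:$
\begin{itemize}
\item[$(1)$] $1\in\varphi_n(1)$ and $\max\varphi_n(1)<\cdots<\max\varphi_n(m_n)$;
\item[$(2)$] the values of pairs are exactly the elements of $J'$;
\item[$(3)$] if the value of one pair is $\leq$ that of another, then they have descendants $(j,I)$ and $(j',I')$ of the same level with $j\leq j'$ and $I\subseteq I'$.
\end{itemize}}

\bigskip

{\it Proof}. Write $r\sqsubseteq r'$ if $r\leq r'\vee j$ for some $j\in J$. The quotient of $\{r\in S:r\leq s\}$ by the associated equivalence is a distributive semilattice. Enumerate the elements $r\leq s$ of $S$ as $r_0,r_1,\ldots$. Begin with $m_0=1$ and $q^0_1=s$. We maintain
\begin{equation}\tag{4.1.1}
q^n_i\not\sqsubseteq q^n_1\vee\cdots\vee q^n_{i-1}.
\end{equation}

Take a finite distributive subsemilattice of the quotient containing the classes of $0$, $r_n$ and all $q^n_i$. List representatives $q^{n+1}_l$ of its nonzero join-irreducibles in an order extending $\sqsubseteq$. Do so in such a way that, for each $i$, those that are $\sqsubseteq q^n_1\vee\cdots\vee q^n_i$ form an initial segment. Let $\varphi_n(i)=\{l:q^{n+1}_l\sqsubseteq q^n_i\}$. Then (4.1.1) gives (1). Join-irreducibles of a distributive lattice are join-prime, so (4.1.1) holds at level $n+1$.

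If $q\sqsubseteq r$, then by distributivity $q$ is equivalent to an element below both $q$ and $r$. We may therefore assume that $q^{n+1}_l\sqsubseteq r$ implies $q^{n+1}_l\leq r$ whenever $r$ is $r_n$ or some $q^n_i$. By distributivity again, each such $r$ is the join of these $q^{n+1}_l$ and an element of $J$. This yields the $j^n_i$, and also (2).

We are free to enlarge $j^n_i$ within $J$, provided that it stays below $q^n_i$. We use this freedom to arrange:
\begin{itemize}
\item[(4.1.2)] if $j\in J$ and $j\leq q^n_i$, then the pair $(0,\{i\})$ of level $n$ has a descendant whose first component is $\geq j$.
\end{itemize}
There are countably many such tasks. To do one at stage $k\geq n$, let $(j',I)$ be the descendant of level $k$. Write $j=j_0\vee\bigvee_{l\in I}j_l$ with $j_0\leq j'$ and $j_l\leq q^k_l$, and make $j^k_l\geq j_l$.

For (3), bring the two pairs to the same level. By join-primeness, their successors $(j,I)$ and $(j',I')$ satisfy $I\subseteq I'$. Now $j$ is a join of elements of $J$, each lying below $j'$ or below one of the $q$'s indexed by $I'$. Apply (4.1.2) to these. \qed

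\bigskip

{\sc Lemma 4.2}: {\em For each nonzero $s\in S$, the ideal $\{r\in S:r\leq s\}$ is realized in some $\NN\eend\MM$ with $\cod(\NN/\MM)=\XX$.}

\bigskip

{\it Proof}. Use Lemma~4.1 with $J=\{0\}$. Let $K<y_2<y_3<\cdots$ realize $p$, and let $\bar c_n=(a,y_2,\ldots,y_{m_n})$. Lemma~1.1, applied over $\KK$, shows that $\bar c_n$ is tame. Applied over $\MM$, it shows that $a\notin\MM(y_2,\ldots,y_{m_n})$. Hence $\bar c_n\res I\in\MM(\bar c_n\res I')$ iff $I\subseteq I'$.

We claim that $\bar c_{n+1}$ simulates $\bar c_n$ along $\varphi_n$. Given $\Delta=\{\theta(w,\bar x)\}$, apply (G1) with $(w,x_1)$ as the parameter. This gives $H$, $F$ and $\theta^*$. Let $\Delta'=\{\theta^*(w,x_1)\}$, and let $\sigma$ be a $\Delta'$-spread. Let $v_i$ code $\bar c_{n+1}\res\varphi_n(i)$. Put $b_1=\sigma(a,v_1)$, and for $i>1$ let $b_i$ be the $v_i$-th element of $H$. By Lemma~4.1(1), $b_i\approx v_i$ for all $i$, and $F(w,b_1)<b_2<\cdots<b_{m_n}$ for $w\in M$. Therefore
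$$\theta(w,\bar b)\leftrightarrow\theta^*(w,b_1)\leftrightarrow\theta^*(w,a)\leftrightarrow\theta(w,\bar c_n),$$
which proves the claim.

Apply Lemma~3.2. By Lemma~4.1, sending $\MM(\bar d_n\res I)$ to the value of $(0,I)$ is the required isomorphism. \qed

\bigskip

The next lemma is a relative form of Mills's theorem.

\bigskip

{\sc Lemma 4.3}: {\em If $(b_j)_{j\in J}$ realizes $J$ in $\GG\succcurlyeq\MM$, then it extends to a realization of $J'$ in an end extension of $\GG$.}

\bigskip

{\it Proof}. Take the system of Lemma~4.1. We form a limit over $\GG$ of the tuples $\bar c_n=(y_1,\ldots,y_{m_n})$, where $G<y_1<y_2<\cdots$ realize $p$. Given $\Delta_n$, take $H$ from (G1). Let the $i$-th entry of $\pi_n(\bar x)$ be the $v$-th element of $H$, where $v$ codes $(b_{j^n_i},\bar x\res\varphi_n(i))$. Then (L1) holds by Lemma~4.1(1). Choose the $\Delta_m$ to satisfy (L2) and (L3). Also, for each $n$ and $t$, freeze at some stage $m$ the conclusion of Lemma~1.1 for $t(w,\pi_{nm}(\bar c_m))$.

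In the limit, attach to a pair $(j,I)$ of level $n$ the model $\MM(b_j,\bar d_n\res I)$. A pair and its successor have the same model. By what was frozen, every finitely generated intermediate model is attached to some pair. By Lemma~4.1(3), an inequality of values implies inclusion of models.

Conversely, an inclusion of models at level $n$ holds also with $\pi_{nm}(\bar c_m)$ in place of $\bar d_n$, for large $m$. The descendants of level $m$ then satisfy
$$(b_j,\bar c_m\res I)\in\MM(b_{j'},\bar c_m\res I').$$
Lemma~1.1 gives $I\subseteq I'$. Applied over $\MM(b_{j'})$, it gives $\MM(b_{j'},\bar c_m)\cap\GG=\MM(b_{j'})$, so $j\leq j'$. Thus the values are in the same order. \qed

\bigskip

Begin with Lemma~4.2, and apply Lemma~4.3 transfinitely, taking unions at limits, until all of $S$ is realized. Each step is an end extension, so the coded sets remain $\XX$. This proves $(b)\Longrightarrow(c)$ in case (I).

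\bigskip

{\bf \S5.\@ The Proof, III.} Let $E$ be a finite lattice with least element $\bot$ and greatest element $\top\neq\bot$. An {\it $E$-space} is a finite set $Z$ of tuples $z=(z_r)_{r\in E}$ of numbers, each tuple carrying a number as its {\it label}, such that for all $z,z'\in Z$ there is $\delta(z,z')\in E$ with
$$z_r=z'_r\iff r\leq\delta(z,z').$$
The set of points with label $\lambda$ is $Z^\lambda$. (Labels other than $0$ are needed only in \S7.) Embeddings preserve $\delta$ and labels. A function $f$ is {\it canonical} on $Y\subseteq Z$ if there is $r\in E$ such that $f(z)=f(z')\Leftrightarrow z_r=z'_r$ for $z,z'\in Y$.

The use of such canonical partition properties goes back to Schmerl; see \cite[Chapter~4]{ksbook}. Abdul-Quader \cite{aq} obtains one for certain representations of each finite lattice. We need one for all $E$-spaces, provably in \pa.

We rely on the following Ramsey theorem (\cite{hn}; it is a case of \cite[Theorem~1.3]{ehn}). {\em Consider finite linearly ordered structures with relations and partial functions, substructures being closed under the functions. For any such structures $A,B$ and any $k$, there is a structure $C$ such that every $k$-coloring of the copies of $A$ in $C$ is constant on those inside some copy of $B$.} Its proof is by explicit finite constructions and inductions, starting from the Hales--Jewett and Ne\v set\v ril--R\"odl theorems, and it goes through unchanged in \pa.

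\bigskip

{\sc Lemma 5.1}: {\em {\rm (\pa)} For each $E$-space $A$ there is an $E$-space $B$ such that, for every function $f$ on $B$, there is a copy $Z\subseteq B$ of $A$ with $f$ canonical on every $Z^\lambda$.}

\bigskip

{\it Proof}. We adapt the usual argument for weak elimination of imaginaries under free amalgamation.

Regard an $E$-space $Z$ as a structure whose {\it vertices} are the pairs $(r,z_r)$ for $z\in Z$. Unary predicates record the sort $r$ and, on sort $\top$, the label. There are partial functions
$$P_s(r,z_r)=(s,z_s)\quad(s\leq r),\qquad V\big((r,z_r),(s,z_s)\big)=(r\vee s,z_{r\vee s}),$$
defined only in these cases. We order the vertices so that the sorts are intervals, arranged in a fixed order.

To {\it double $Z$ over $(y,u)$}, where $y\in Z$ and $u\in E$, add a copy $Z^\dagger$ that shares with $Z$ just the vertices $(r,y_r)$ for $r\leq u$. Put each new vertex $v^\dagger$ immediately before or after $v$, in any way we like. The result is an $E$-space, because
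$$\delta(z,x^\dagger)=\delta(z,y)\wedge\delta(x,y)\wedge u.$$
Both $Z$ and $Z^\dagger$ are substructures of it, and $\dagger$ is an isomorphism.

Call a pair of points $(z,z')$ {\it free} if $V(v,v')$ is undefined whenever $v$ belongs only to $z$ and $v'$ only to $z'$. The vertices of a free pair form a substructure. The isomorphism type of the pair is determined by the labels, by $\delta(z,z')$, and by the order between the two vertices of each sort.

Let $Z_0=A$. Obtain $Z_{k+1}$ from $Z_k$ by successively doubling the current space over each $(y,u)\in Z_k\times E$, once for each way of placing the copies of the vertices of $Z_k$. Apply the Ramsey theorem repeatedly, once for each substructure of $Z_3$, to get a structure $C$.

Let $B$ consist of all tuples $(v_r)_{r\in E}$ of vertices of $C$ such that $P_s(v_r)=v_s$ for $s\leq r$ and $V(v_r,v_s)=v_{r\vee s}$ for all $r,s$. Read the label from $v_\top$, using $0$ if it has no unique label, and replace the coordinate $v_\bot$ by $0$. Then $B$ is an $E$-space. Given $f$, color each copy in $C$ of each substructure of $Z_3$ by the kernel of $f$ on the tuples lying in it. We get a copy of $Z_3$ on which the truth of $f(z)=f(z')$ is preserved by isomorphisms between substructures. Identify this copy with $Z_3$.

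Fix a label occurring in $A$, and consider only points with that label. Let
$$U=\{\delta(z,z'):z,z'\in Z_2,\ f(z)=f(z')\}.$$

{\sf Claim}: If $u\in U$, then $f$ agrees on every free pair in $Z_3$ with $\delta=u$.

Let $z,z'$ witness $u\in U$, and consider a doubling over $(z',\top)$. The pair $(z^\dagger,z')$ is isomorphic to $(z,z')$, so $f(z^\dagger)=f(z')=f(z)$. The pair $(z,z^\dagger)$ is free with $\delta=u$, and every ordering of it occurs. This proves the Claim.

\smallskip

Let $u,v\in U$ and $y\in Z_0$. Let $y'\in Z_1$ be the copy of $y$ in a doubling over $(y,u)$, and let $y''\in Z_2$ be the copy of $y'$ in a doubling over $(y',v)$. By the Claim, $f(y)=f(y')=f(y'')$. Since $\delta(y,y'')=u\wedge v$, the set $U$ is closed under meets. Let $r$ be its least element.

For $z,z'\in Z_0$, the equation $f(z)=f(z')$ implies $z_r=z'_r$. Conversely, if $z_r=z'_r$, take $z^\dagger$ from a doubling over $(z,r)$. Both $(z,z^\dagger)$ and $(z',z^\dagger)$ are free with $\delta=r$, so $f(z)=f(z')$. \qed

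\bigskip

A $\KK$-finite $E$-space is {\it $e$-rich} if, in $\KK$, every $E$-space with code less than $e$ embeds in it. Such spaces exist for each $e\in K$: take a union of copies that share only their $\bot$-coordinate. Enumerate the terms as $t_i(w,x,z)$.

\bigskip

{\sc Lemma 5.2}: {\em There are $e_i\in K\setminus M$ and $e_i$-rich spaces $Z_i$, with $Z_0\supseteq Z_1\supseteq\cdots$, such that for all $w,\lambda<e_i$ the function $t_i(w,a,\cdot)$ is canonical on $Z_i^\lambda$, and is either constant or everywhere $\geq e_i$ there.}

\bigskip

{\it Proof}. Let $Z$ be $e$-rich for some $e>M$, and let $m\in M$. In $\MM$, take an $m$-rich space $A$ that has, for each $\lambda<m$, some $m+2$ points of label $\lambda$ with $\delta=\bot$ between any two. Apply Lemma~5.1 $2m$ times in $\MM$. The resulting space embeds in $Z$. Hence, in $\KK$, there is a copy $Z'\subseteq Z$ of $A$ on whose label classes all the functions $t_i(w,a,\cdot)$ and $\min(t_i(w,a,\cdot),m)$, for $w<m$, are canonical. The latter take at most $m+1$ values, so they are constant on the classes with $\lambda<m$.

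Thus $Z$ has a subspace with the properties required of $Z_i$, but with $m$ in place of $e_i$. Overspill gives $e_i>M$ and $Z_i\subseteq Z$. Proceed by recursion on $i$. \qed

\bigskip

By compactness, take $z$ in an extension of $\KK$ lying in every $Z_i^0$. The {\it $E$-tuple} $\bar c=\bar c(a,z)$ is indexed by $E$. Its first entry is $c_\bot=a$, and $c_r=(a,z_r)$ for $r\neq\bot$. Applying Lemma~5.2 to characteristic functions, we get:
\begin{itemize}
\item[(5.1)] for each $\theta$ there is $i$ such that, for all $w\in M$, the truth value of $\theta(w,a,\cdot)$ is constant on $Z_i^0$.
\end{itemize}

\bigskip

{\sc Lemma 5.3}: {\em The $E$-tuple is tame. For nonempty $I,I'\subseteq E$, we have $\bar c\res I\in\MM(\bar c\res I')$ iff $\bigvee I\leq\bigvee I'$.}

\bigskip

{\it Proof}. By (5.1), $\MM(\bar c)$ codes the same subsets of $M$ as $\KK$ does. For $w\in M$, let $g(w,a)$ be the value of $t_i(w,a,\cdot)$ at the least point of $Z_i^0$. If this function is constant on $Z_i^0$, then $t_i(w,a,z)=g(w,a)$. Otherwise $t_i(w,a,z)$ lies between $e_i$ and an element of $K$ independent of $w$. It then defines $a$ uniformly by Lemma~2.3(2), and by canonicity it is uniformly $\approx c_r$ for some $r$. So $\MM(\bar c)\eend\MM$ and $\bar c$ is tame.

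The ``if'' half of the second assertion holds because $z\in Z_0$. For the other half, an equation defining $\bar c\res I$ from $\bar c\res I'$ holds throughout some $Z_i^0$ by (5.1). By richness, $Z_i^0$ has two points with $\delta=\bigvee I'$, and these must agree on $I$. \qed

\bigskip

{\sc Lemma 5.4}: {\em If $E$ is a join-subsemilattice of $E'$, possibly with a different least element, then the $E'$-tuple $\bar c\,'$ simulates the $E$-tuple $\bar c$ along $r\mapsto\{r\}$.}

\bigskip

{\it Proof}. Let $\Delta=\{\theta\}$. By (5.1), there is $i$ such that for each $w\in M$ the truth value of $\theta(w,\bar c(a,y))$ is the same for all $y\in Z_i^0$. Write $Z_i^0=Z(a)$ with $Z$ an $\MM$-definable function. Let $\rho(x)$ be the largest $e\leq x$ such that every $E$-space with code less than $e$ and all labels $0$ embeds in $Z(x)$. Then $\rho(a)>M$, so $a=h(\rho(a))$ for some $\MM$-definable $h$. Let $\Delta'$ consist of ``$Z(x)$ is an $E$-space'', the equation $x=h(\rho(x))$, and the formulas
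$$\forall y\in Z(x)\ \theta(w,\bar c(x,y)),\qquad\forall y\in Z(x)\ \neg\theta(w,\bar c(x,y)).$$

Let $\sigma$ be a $\Delta'$-spread. The tuple $\bar c\,'$ comes from a point $z'$ of a $\KK$-finite $E'$-space $Z'$ with all labels $0$. With $\bot$ the least element of $E$, each fiber
$$Y_v=\{y\res E:y\in Z',\ y_\bot=v\}$$
is an $E$-space, and their codes are bounded in $K$. The map $v\mapsto\rho(\sigma(a,v))$ is one-to-one in $\KK$, so it tends to infinity. Thus there is $v_0\in K$ such that every $Y_v$ embeds in $Z(\sigma(a,v_0+v))$. Let $\varepsilon_v$ be the least embedding. Put $v=z'_\bot$ and
$$\pi(\bar c\,')=\bar c\big(\sigma(a,v_0+v),\ \varepsilon_v(z'\res E)\big).$$
The map $\pi$ is $\MM$-definable because $\KK=\MM(a)$. By the choice of $\Delta'$, we have $\pi(\bar c\,')\equiv_\Delta\bar c$. Since $\sigma$ is one-to-one and $\varepsilon_v$ is an embedding, the $r$-th entry is $\approx(a,v,z'_r)\approx c'_r$. \qed

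\bigskip

Now let $L$ satisfy (II). We may assume that $|L|>2$. Any finitely many nonzero compact elements have a nonzero compact lower bound. So the nonzero compact elements are the union of a chain $E_0\subseteq E_1\subseteq\cdots$ of finite join-closed sets, each having a least element and at least two elements. Each $E_n$ is a lattice. Let $\bar c_n$ be the $E_n$-tuple. Its entries are bounded by an element of $\MM(a)$; let $\Gamma_n$ express this.

Apply Lemma~3.2. By Lemmas~5.3 and~5.4, the entries of the $\bar d_n$, together with $0$, realize the semilattice of compact elements of $L$. An intermediate model other than $\MM$ contains the first entry of $\bar d_n$ for all large $n$, so it is cofinal by the choice of $\Gamma_n$. This completes the proof of Theorem~3.

It also proves one direction of Corollary~4. In the other direction, (II) follows from Lemma~2.3(1), and $\XX$ is countably generated by Theorem~1. Then $(a)$ holds by Theorem~3.

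\bigskip

{\bf \S6.\@ Chains.} We prove Theorem~5. Clearly $(c)\Longrightarrow(b)$. Under $(b)$, the model $\NN$ is the union of a chain of countable models, so $|N|\leq\aleph_1$ and $(a)$ follows. The construction for $(a)\Longrightarrow(c)$ resembles that of superminimal extensions \cite[\S2.1]{ksbook} and Rosen's construction of chains of P-points \cite{rosen}.

Write $\XX$ as the union of a continuous chain of countable families $\XX_\alpha$ ($\alpha<\omega_1$) with $(\MM,\XX_\alpha)\preccurlyeq(\MM,\XX)$. By Theorem~1, there is a minimal $\KK=\MM(a)\eend\MM$ with $\cod(\KK/\MM)=\XX_0$. Call a countable $\NN\succcurlyeq\KK$ {\it thin} if $\NN\eend\MM$, the set $K\setminus M$ is coinitial in $N\setminus M$, and, for each $b\in K\setminus M$, every element of $N$ belongs to a $\KK$-finite set of size less than $b$.

\bigskip

{\sc Lemma 6.1}: {\em If $\NN$ is thin and $\cod(\NN/\MM)=\XX_\alpha$, then $\NN$ has a proper thin extension $\NN'$ such that $\cod(\NN'/\MM)=\XX_{\alpha+1}$ and $\MM(y)=\NN'$ for every $y\in N'\setminus N$.}

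\bigskip

{\it Proof}. We first show:
\begin{itemize}
\item[(6.1.1)] if $B\in\XX$, $f$ is $\NN$-definable and $f(v)>M$ for all $v\in B$, then $f[B]$ has a lower bound in $K\setminus M$.
\end{itemize}
If not, $f[B]$ is coinitial in $N\setminus M$. Then the $\Pi^0_1$ set $D=\{v\in M:f(v)>M\}$ is also defined by $\exists u\in B\,[f(u)\leq f(v)]$, so $D\in\XX$. By elementarity $D\in\XX_\alpha$, and Lemma~2.1 gives a contradiction.

A {\it condition} is a family $(Z(v))_{v\in B}$ of $\NN$-finite sets, each of size $>M$ and decreasing with $v$, where $Z$ is $\NN$-definable and $B\in\XX_{\alpha+1}$ is unbounded. Another condition {\it extends} it if each $Z(v)$ includes a set of the other. For a formula $\theta(w,x)$ over $N$ and a binary string $\tau$, let $\theta^\tau$ be the set of $x$ such that $\theta(w,x)\leftrightarrow\tau(w)=1$ for all $w<|\tau|$. We identify sets with their characteristic functions. A given condition can be extended in three ways.

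\smallskip

{\it Step 1: deciding a formula $\theta$.} By (6.1.1), take $e>M$ with $|Z(v)|\geq e2^e$ for all $v\in B$. Consider the strings $\tau\in M$ such that $|Z(v)\cap\theta^\tau|\geq e$ for all $v\in B$ with $v\leq|\tau|$. They form a tree in $\XX_{\alpha+1}$, which is unbounded by the pigeonhole principle. Let $Y\in\XX_{\alpha+1}$ be a path. The sets $Z(v)\cap\theta^{Y\res v}$ for $v\in B$, indexed by the codes of the strings $Y\res v$, form a condition.

\smallskip

{\it Step 2: coding a set $Y\in\XX_{\alpha+1}$.} With $e$ as before, choose in $\NN$ distinct points $x(v,\tau)\in Z(v)$, for all strings $\tau$ of length $e$ and all $v<e$ with $|Z(v)|\geq e2^e$. Let $\theta(w,x)$ say that $x$ is some $x(v,\tau)$ with $\tau(w)=1$. Again the sets $Z(v)\cap\theta^{Y\res v}$ form a condition.

\smallskip

{\it Step 3: treating an $\NN$-definable $f$, an element $c\in N$, and $b\in K\setminus M$.} If $|f[Z(v)]|\in M$ for some $v\in B$, apply Step~1 to ``$f(x)$ is the $w$-th element of $f[Z(v)]$''. Then $f$ is constant on a set of the new condition.

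Otherwise (6.1.1) gives $e\in K\setminus M$ with $e^3<b$ and $|f[Z(v)]|\geq e^3+e$ for all $v\in B$. Enlarge $c$ to a tuple such that $f=f_c$ and $Z=Z_c$, where $f_y$ and $Z_y$ are $\MM$-definable families. Let $C$ be a $\KK$-finite set containing $c$, with $|C|<e$. Work in $\KK$. For each $y\in C$ and $v<e$ with $|f_y[Z_y(v)]|\geq e^3+e$, choose $e$ pairs $(y,x)$ with $x\in Z_y(v)$. Fewer than $e^3$ pairs are chosen, so we can make the values $f_y(x)$ all distinct and all $\geq e$. Let $P$ be the $\KK$-finite set of chosen pairs. The sets $\{x\in Z(v):(c,x)\in P\}$ form a condition.

\smallskip

Build an $\omega$-sequence of conditions, each extending the last, that takes all of the countably many possible steps. It determines a complete nonprincipal type over $\NN$. Let $\NN'=\NN(d)$, where $d$ realizes this type. Steps~1 and~2 give $\cod(\NN'/\MM)=\XX_{\alpha+1}$.

Let $f(d)\notin N$. Then the second case of Step~3 occurred for $f$ and every $c,b$, and $(c,d)\in P$. So $f(d)$ lies in a $\KK$-finite set of size less than $b$ whose elements are all $\geq e>M$. This shows that $\NN'$ is thin. By Lemma~2.3(2), $\KK\subseteq\MM(f(d))$. Since $f_y(x)$ is one-to-one on $P$, also $c,d\in\MM(f(d))$. As $c$ was arbitrary, $\MM(f(d))=\NN'$. \qed

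\bigskip

Start with $\NN_0=\KK$, which is thin. Use the lemma at successors and take unions at limits. An intermediate model of $\NN_{\omega_1}$ other than $\MM$ is a union of models $\MM(y)$ with $y>M$, and each of these is some $\NN_\alpha$. So the intermediate models are $\MM$ and the $\NN_\alpha$ for $\alpha\leq\omega_1$. By thinness, $\KK$ is cofinal in $\NN_{\omega_1}$. This proves Theorem~5.

\bigskip

{\bf \S7.\@ Appendix.} We prove Theorem~6. Let $E$ be the five-element lattice with three atoms $r_1,r_2,r_3$. Let $a>M$ realize $p$, and apply Lemma~5.2 to $\KK=\MM(a)$. Write the resulting objects as $Z_i(a)$ and $e_i(a)$, using $\MM$-definable functions.

Let $u_0>u_1>\cdots>M$ realize $p$, and put $\UU_n=\MM(u_n)$. Every element of $U_{n+1}$ is below $U_n\setminus M$, and so below each $e_i(u_n)$. By richness and compactness, there are points $z^n$ of label $u_{n+1}$ lying in every $Z_i(u_n)$. Let
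$$\NN_m=\MM(u_0,\ldots,u_m,z^0,\ldots,z^{m-1}),\qquad\NN=\bigcup_m\NN_m.$$

Suppose that $\UU_{n+1}$ is cofinal in $\GG\preccurlyeq\NN$, and let $\GG'=\GG(u_n,z^n)$. Then $\UU_n$ is cofinal in $\GG'$. By Lemma~5.2, an element $t_i(w,u_n,z^n)$ with $w\in G$ either lies in $\GG(u_n)$ or lies between two elements of $U_n\setminus M$. By (G2) and Lemma~2.3(2), $u_n\in\MM(b)$ for each $b\in G'\setminus G$. Taking $t_i$ to be a characteristic function shows that $\GG'$ and $\GG(u_n)$ code the same subsets of $G$, so $\GG'$ is conservative over $\GG$.

Apply this for $n=m-1,\ldots,0$, starting with $\GG=\UU_m$. We find that $\NN$ is conservative over $\MM$, and that:
\begin{itemize}
\item[(7.1)] the $\UU_n$ are distinct atoms of $\Lt(\NN/\MM)$, and every nonzero element below $\NN_m$ is above one of $\UU_0,\ldots,\UU_m$.
\end{itemize}
We claim also that:
\begin{itemize}
\item[(7.2)] any two of the three models $\MM(u_n,z^n_{r_k})$ have meet $\UU_n$ and join $\MM(u_n,z^n)$, which includes $\UU_{n+1}$.
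\end{itemize}
The assertion about joins is clear. For meets, suppose that $f(z^n_{r_1})=g(z^n_{r_2})$ with $f,g$ definable in $\UU_n$. Let $\lambda=u_{n+1}$. For large $i$ and $Z=Z_i(u_n)$, this equation holds throughout $Z^\lambda$, and $z\mapsto f(z_{r_1})$ is canonical on both $Z^\lambda$ and $Z^0$. By richness, $Z^\lambda$ has a pair with $\delta=r_1$ and a pair with $\delta=r_2$. The function agrees on each pair, so it is constant on $Z^\lambda$. By richness again, $Z^0$ has two points with $\delta=\bot$, each sharing its $r_1$-coordinate with a point of $Z^\lambda$. So the function has the same constant value on $Z^0$, and that value is in $U_n$. This proves (7.2).

Now let $\NN'\eend\MM'$, and let primes denote images under an isomorphism $\Lt(\NN/\MM)\cong\Lt(\NN'/\MM')$. The models in (7.1) and (7.2) are compact, so their images are finitely generated over $\MM'$. The {\it height} of an intermediate model is the cut of $\NN'$ in which it is cofinal. The height of a join of two models is the larger of their heights.

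Hence at least two of the three models in the image of (7.2) have the same height as their join. By Lemma~2.3(1), so does $\UU_n'$. Thus the height of $\UU'_{n+1}$ is at most that of $\UU'_n$. The heights are not equal, again by Lemma~2.3(1), since these two models meet in $\MM'$.

By (7.1), every element of $N'_m\setminus M'$ is therefore above all of $U'_{m+1}$. By Lemma~2.1, a $\Pi^0_1$ set of $(\MM',\cod(\NN'/\MM'))$ has the form $\{w\in M':f(w)>M'\}$, with $f$ definable over some $\NN'_m$. It equals $\{w\in M':f(w)>b\}$ for any $b\in U'_{m+1}\setminus M'$, so it is coded. Therefore $\aca$ holds. \qed

\end{document}
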